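\documentclass[a4paper,leqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fss}{\mathcal{FS}}
\newcommand{\co}{\mathrm{c}_0}
\newcommand{\one}{\mathbf 1}
\newcommand{\vare}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}

\title[An elementary construction of closed ideals]{An elementary
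construction of closed ideals of operators from $\ell_p$ to $\co$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, self-contained proof of the theorem of Freeman,
  Schlumprecht and Zs\'ak that $\cL(\ell_p,\co)$,
  $\cL(\ell_p,\ell_\infty)$ and $\cL(\ell_1,\ell_p)$ have at least
  continuum many, and in fact $2^{\fc}$, closed ideals for
  $1<p<\infty$. The generating operators are explicit: they sum a
  vector over the graphs of polynomials over finite fields. The ideals
  are distinguished using H\"older's inequality and a union bound.
\end{abstract}

\maketitle

\section{Introduction}

Pietsch asked in~\cite{pietsch} whether $\cL(\ell_p\oplus\ell_q)$,
$p<q$, has infinitely many closed ideals, a question which reduces to
the same one for $\cL(\ell_p,\ell_q)$. Schlumprecht and
Zs\'ak~\cite{sz} found continuum many when $1<p<q<\infty$, and
Wallis~\cite{wallis} adapted their method to $\cL(\ell_p,\co)$ for
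$1<p<2$ and to $\cL(\ell_1,\ell_q)$ for $2<q<\infty$. Sirotkin and
Wallis~\cite{sw} obtained uncountably many closed ideals when the
domain is $\ell_1$ or the target is $\ell_\infty$. The space
$\cL(\ell_p,\co)$ was dealt with for all $1<p<\infty$ by Freeman,
Schlumprecht and Zs\'ak~\cite{fsz1}, who constructed continuum many
closed ideals in it. Using an observation of Johnson and
Schechtman~\cite{js}, they later raised this number from $\fc$ to
$2^{\fc}$ in~\cite{fsz2}, and gave a second proof within a general
framework in~\cite{fsz3}. The purpose of this note is to give a simpler
proof of their theorem.

\begin{mainthm}
  \label{mainthm:A}
  Let $1<p<\infty$. Then $\cL(\ell_p,\co)$ has at least continuum many
  closed ideals. More precisely, it has exactly $2^{\fc}$ of them.
\end{mainthm}

We also recover the finer statement of~\cite{fsz1}, that the power set
of $\bn$ modulo finite sets embeds into the lattice of closed ideals
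(Theorem~\ref{thm:structure} below), as well as the following companion
result.

\begin{mainthm}
  \label{mainthm:B}
  Let $1<p<\infty$. Then each of $\cL(\ell_p,\ell_\infty)$ and
  $\cL(\ell_1,\ell_p)$ has exactly $2^{\fc}$ closed ideals.
\end{mainthm}

The overall plan is taken from~\cite{fsz1,fsz3}. One builds diagonal
operators indexed by subsets of $\bn$ and tells them apart by averaging
over finite sets of test vectors. The averages are estimated by
counting first the coordinates that matter, and then the test vectors
detected by each such coordinate. In those papers $\ell_p$ is replaced
by a sum of Euclidean spaces, by Pe{\l}czy\'nski's decomposition
theorem, and the test vectors are the columns of random matrices with
the Restricted Isometry Property (RIP). The blocks preceding a given
one are then handled by nets or finite norming sets, and the later
blocks by a separate moment estimate.

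Here the test vectors are normalized indicator functions of sets with
small pairwise intersections. These live in $\ell_p$ itself, and a few
of them can always be made disjoint by deleting a small part of each.
This one observation (Lemma~\ref{lem:few}) gives both counts, for all
$p$ at once. There are so many test vectors that a union bound then
disposes of the earlier and the later blocks together. Thus neither
random matrices nor any structure theory of Banach spaces is needed.
The uses of Dvoretzky's theorem and of $K$-convexity by which the
ideals are located in~\cite{fsz1} also disappear.

The sets in question, graphs of polynomials over a finite field, are
classical. They appear in the superimposed codes of Kautz and
Singleton~\cite{ks}, and DeVore~\cite{devore} used them to construct
deterministic RIP matrices. That sparse $0$--$1$ matrices are suited to
$\ell_p$-versions of the RIP is also known; see~\cite{agr}. We borrow
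two further ideas: Milman's lemma on flat vectors~\cite{milman}, and
the use of almost disjoint families from~\cite{js,fsz2}. Both arguments
are short and are included.

Section~\ref{sec:main} contains the proof of Theorem~\ref{mainthm:A},
and Section~\ref{sec:dual} that of Theorem~\ref{mainthm:B}. In
Section~\ref{sec:remarks}, on which nothing else depends, we show that
the same way of counting also separates the original operators
of~\cite{fsz1}.

Scalars may be real or complex. We write $\ip{x}{f}$ for the value of a
functional $f$ at a vector $x$, $r'$ for the conjugate index of $r$,
$\one_D$ for the indicator function of a set $D$, and $e_i$ for the
unit vectors of a sequence space.

\section{Closed ideals in $\cL(\ell_p,\co)$}
\label{sec:main}

A subspace $\cJ$ of the space $\cL(X,Y)$ of bounded operators is an
\emph{ideal} if it is stable under composition with $\cL(Y)$ on the
left and $\cL(X)$ on the right. The closed ideals form a lattice in
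which the join is the closure of the sum. The closed ideal generated by
$T$ is denoted by $\cJ^T$; it is the closure of the set of finite sums
$\sum A_iTB_i$ with $A_i\in\cL(Y)$ and $B_i\in\cL(X)$. We write
$I_{X,Y}$ for the formal inclusion between sequence spaces, and $\fss$
for the closed ideal of \emph{finitely strictly singular} operators.
Thus $T\in\fss$ if for each $\vare>0$, every subspace of sufficiently
large finite dimension contains a unit vector $x$ with
$\norm{Tx}<\vare$.

Fix $1\leq p<\infty$, $1<r<\infty$ and an unbounded sequence $(u_j)$ of
positive integers, and put
\[
U=\Big(\bigoplus_{j=1}^\infty\ell_r^{u_j}\Big)_{\ell_p}
\qquad\text{and}\qquad q=\max\{p,r,r'\}\ .
\]
We regard $U$ as a space of sequences indexed by $\bn$, with $\bn$
divided into \emph{blocks} of sizes $u_j$. For Theorem~\ref{mainthm:A}
one takes $r=p$, so that $U$ \emph{is just $\ell_p$}. The parameter $r$
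is there only because $r=2$ gives the space for which the finer results
of~\cite{fsz1} are stated. For $x\in U$ and pairwise disjoint sets
$D_i\subset\bn$ we have
\begin{equation}
  \label{eq:disjoint}
  \sum_i\norm{x\one_{D_i}}^q\leq\norm{x}^q\ .
\end{equation}
This is obvious in $\ell_p$. In general, if $a_{ij}$ is the norm of the
part of $x\one_{D_i}$ in the $j$th block, then the triangle inequality
in $\ell_{q/p}$ and the fact that $q\geq r$ give
\[
\Big(\sum_i\norm{x\one_{D_i}}^q\Big)^{p/q}
\leq\sum_j\Big(\sum_i a_{ij}^q\Big)^{p/q}
\leq\sum_j\Big(\sum_i a_{ij}^r\Big)^{p/r}\leq\norm{x}^p\ .
\]

We now construct the operators. Choose primes $k_1,k_2,\dots$
recursively so that
\begin{equation}
  \label{eq:growth}
  k_n\geq nt_n^2\ ,\qquad\text{where}\quad
  t_n=1+\sum_{i<n}k_i^{\,i}\ .
\end{equation}
Note that $t_n\geq n$, and so $k_n\geq n^3$. For each $n$ choose a set
$\Omega_n$ of $k_n^2$ coordinates within a single block, using
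different blocks for different $n$, and identify $\Omega_n$ with the
plane $\bF_{k_n}\times\bF_{k_n}$ over the field with $k_n$ elements. A
\emph{graph of level $n$} is a set
\[
G=\big\{(a,P(a)):\,a\in\bF_{k_n}\big\}\subset\Omega_n\ ,
\]
where $P$ is a polynomial over $\bF_{k_n}$ of degree less than $n$. Let
$\cG_n$ be the set of these graphs, and let $\cG=\bigcup_n\cG_n$. Two
distinct polynomials of degree less than $n$ agree at fewer than $n$
points. Hence
\begin{equation}
  \label{eq:graphs}
  \abs{\cG_n}=k_n^{\,n}\ ,\qquad \abs{G}=k_n\ ,\qquad\abs{G\cap H}<n
  \qquad(G,H\in\cG_n,\ G\neq H)\ .
\end{equation}
Graphs of different levels are disjoint, and there are $t_n-1$ graphs
of level less than~$n$. For $G\in\cG_n$ set
\[
x_G=k_n^{-1/r}\one_G\in U\qquad\text{and}\qquad
f_G=k_n^{-1/r'}\one_G\in U^*\ ,
\]
so that $\norm{x_G}=\norm{f_G}=\ip{x_G}{f_G}=1$. We identify $\co$ with
$\co(\cG)$ and define
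\[
T\colon U\to\co\ ,\qquad Tx=\big(\ip{x}{f_G}\big)_{G\in\cG}\ .
\]
As $\abs{\ip{x}{f_G}}\leq\norm{x\one_{\Omega_n}}$ for $G\in\cG_n$, this
is indeed an operator into $\co$, of norm one. For $M\subset\bn$ let
$Q_M$ be the projection of $\co$ onto the coordinates whose level is in
$M$, and put $T_M=Q_MT$. Observe that $\norm{T_Mx_G}=1$ whenever the
level of $G$ is in $M$.

\begin{thm}
  \label{thm:separation}
  The following hold for infinite sets $M,N\subset\bn$.
  \begin{enumerate}
  \item[(i)] $\dist(T_M,\cJ^{T_N})=1$ whenever $M\setminus N$ is
    infinite.
  \item[(ii)] $T_M\in\cJ^{T_N}$ whenever $M\setminus N$ is finite.
  \end{enumerate}
\end{thm}

Let $\fB$ be the Boolean algebra of subsets of $\bn$ modulo finite
sets, and let $[M]$ denote the class of $M$. Part~(ii) allows us to
define $\varphi([M])=\cJ^{T_M}$ for infinite $M$. For finite $M$ we put
$\varphi([M])=\cJ^{I_{U,\co}}$.

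\begin{thm}
  \label{thm:structure}
  The map $\varphi$ is a monotone, join-preserving injection of $\fB$
  into the lattice of closed ideals of $\cL(U,\co)$. Its values lie
  between $\cJ^{I_{U,\co}}$ and $\fss$, and there are $2^{\fc}$ closed
  ideals between these two.
\end{thm}

Since $\cL(U,\co)$ has cardinality $\fc$, it cannot have more than
$2^{\fc}$ closed ideals, and so Theorem~\ref{mainthm:A} follows from
the case $r=p$. The proofs rest on the following lemma.

\begin{lem}
  \label{lem:few}
  Let $n$ and $t$ be positive integers with $t\leq t_n$, and let
  $x\in U$ and $f\in U^*$ have norm at most one. Then
  \begin{enumerate}
  \item[(i)] fewer than $t$ graphs $G$ of level at least $n$ satisfy
    $\abs{\ip{x}{f_G}}>2t^{-1/q}$;
  \item[(ii)] fewer than $t$ graphs $G$ of level $n$ satisfy
    $\abs{\ip{x_G}{f}}>2t^{-1/q}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Take any $t$ distinct graphs of level at least $n$. For each $G$
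  among them, let $G'$ be the set of points of $G$ lying in none of the
  others. If $G$ has level $l$, then by~\eqref{eq:graphs}
  and~\eqref{eq:growth},
  \[
  \abs{G\setminus G'}\leq tl\leq k_l/t=\abs{G}/t\ .
  \]
  The $t$ sets $G'$ are disjoint, so by~\eqref{eq:disjoint} one of them
  satisfies $\norm{x\one_{G'}}\leq t^{-1/q}$. For this graph,
  \[
  \abs{\ip{x}{f_G}}\leq\norm{x\one_{G'}}+\norm{f_G\one_{G\setminus G'}}
  \leq t^{-1/q}+t^{-1/r'}\leq 2t^{-1/q}\ ,
  \]
  which proves~(i). In~(ii) all the graphs lie in $\Omega_n$, where $f$
  has $\ell_{r'}$-norm at most one. So in the same way one of them
  satisfies
  \[
  \abs{\ip{x_G}{f}}\leq\norm{f\one_{G'}}+\norm{x_G\one_{G\setminus G'}}
  \leq t^{-1/r'}+t^{-1/r}\leq 2t^{-1/q}\ .\qedhere
  \]
\end{proof}

The next estimate says that if level $m$ is omitted from $T$, then the
other levels cannot make up for it: however the vectors $x_G$ of level
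$m$ are moved by an operator, most of them go undetected.

\begin{prop}
  \label{prop:average}
  There is a sequence $\vare_m\to0$ such that for all $N\subset\bn$,
  all $m\geq3$ with $m\notin N$, and all $B\in\cL(U)$,
  \[
  \frac1{\abs{\cG_m}}\sum_{G\in\cG_m}\norm{T_NBx_G}
  \leq\vare_m\norm{B}\ .
  \]
\end{prop}

\begin{proof}
  Assume that $\norm{B}=1$, and write $k=k_m$ and $t=k^{m-3}$. Let
  $\cE$ consist of all graphs of level less than $m$, together with
  those graphs $H$ of level greater than $m$ for which
  \[
  \abs{\ip{Be_i}{f_H}}>2t^{-1/q}\qquad\text{for some }i\in\Omega_m\ .
  \]
  As $t\leq t_{m+1}$, Lemma~\ref{lem:few}(i) shows that each of the
  $k^2$ points $i$ contributes fewer than $t$ graphs. Hence
  $\abs{\cE}\leq t_m+k^2t\leq 2k^{m-1}$.

  Call $G\in\cG_m$ \emph{bad} if $\abs{\ip{Bx_G}{f_H}}>2m^{-1/q}$ for
  some $H\in\cE$. As $m\leq t_m$, Lemma~\ref{lem:few}(ii) applied to
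  $B^*f_H$ shows that each $H$ makes fewer than $m$ graphs bad. The
  proportion of bad graphs in $\cG_m$ is therefore at most
  $m\abs{\cE}/k^m\leq 2m/k\leq 2m^{-2}$.

  If $H\notin\cE$ has level different from $m$, then for every
  $G\in\cG_m$,
  \[
  \abs{\ip{Bx_G}{f_H}}\leq\sum_{i\in G}\abs{\ip{Be_i}{f_H}}
  \leq 2kt^{-1/q}\ .
  \]
  Since $m\notin N$, it follows that
  $\norm{T_NBx_G}\leq 2m^{-1/q}+2kt^{-1/q}$ unless $G$ is bad, in which
  case we still have $\norm{T_NBx_G}\leq1$. So we may take
  \[
  \vare_m=2m^{-2}+2m^{-1/q}+2k_m^{\,1-(m-3)/q}\ .\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
  (i) Let $S=\sum_iA_iT_NB_i$ be a finite sum with $A_i\in\cL(\co)$ and
  $B_i\in\cL(U)$. For $m\in M\setminus N$, $m\geq3$, and $G\in\cG_m$ we
  have
  \[
  1=\norm{T_Mx_G}\leq\norm{T_M-S}+\sum_i\norm{A_i}\,\norm{T_NB_ix_G}\ .
  \]
  Averaging over $G$ gives
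  $1\leq\norm{T_M-S}+\vare_m\sum_i\norm{A_i}\,\norm{B_i}$. Letting
  $m\to\infty$ in $M\setminus N$, we obtain
  $\norm{T_M-S}\geq1=\norm{T_M}$.

  (ii) We have $T_M=Q_MT_N+T_{M\setminus N}$. The last operator has
  finite rank, and so belongs to every non-zero ideal.
\end{proof}

As $\fB$ has cardinality $\fc$, we have at this point found continuum
many closed ideals in $\cL(\ell_p,\co)$. It remains to locate them in
the lattice and to improve the count.

\begin{lem}
  \label{lem:location}
  For every infinite $M\subset\bn$ we have
  $\cJ^{I_{U,\co}}\subset\cJ^{T_M}\subset\fss$.
\end{lem}

\begin{proof}
  Choose $n_1<n_2<\dots$ in $M$ with $k_{n_j}\geq u_j$. To the
  coordinates $i$ in the $j$th block assign distinct graphs
  $G(i)\in\cG_{n_j}$ of \emph{constant} polynomials. These graphs are
  pairwise disjoint, so $Be_i=x_{G(i)}$ defines an isometry of $U$ into
  itself. Setting $Ay=(y_{G(i)})_{i\in\bn}$ for $y\in\co$, we get
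  $I_{U,\co}=AT_MB$.

  For the second inclusion we recall Milman's lemma~\cite{milman}:
  \emph{every $d$-dimensional subspace $F$ of $\co$ contains a unit
  vector with at least $d$ coordinates of modulus one.} Indeed, any
  extreme point $y$ of the unit ball of $F$ will do. Otherwise some
  non-zero $z\in F$ would vanish wherever $y$ has modulus one, and then
  $\norm{y\pm\delta z}\leq1$ for small $\delta>0$.

  By Lemma~\ref{lem:few}(i), and since fewer than $t_n$ graphs have
  level less than $n$,
  \begin{equation}
    \label{eq:flat}
    \big\lvert\big\{G\in\cG:\,\abs{\ip{x}{f_G}}>2t_n^{-1/q}\big\}
    \big\rvert<2t_n\qquad(x\in U,\ \norm{x}\leq1)\ .
  \end{equation}
  Let $E\subset U$ have dimension $2t_n$. Either $T$ vanishes at some
  unit vector $x\in E$, or Milman's lemma gives a unit vector $x\in E$
  such that at least $2t_n$ coordinates of $Tx$ have modulus
  $\norm{Tx}$. In both cases $\norm{Tx}\leq 2t_n^{-1/q}$
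  by~\eqref{eq:flat}. Thus $T$, and with it $T_M$, belongs to $\fss$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
  By Theorem~\ref{thm:separation} and Lemma~\ref{lem:location},
  $\varphi$ is monotone, takes values in the stated interval, and is
  injective on the classes of infinite sets. Every infinite $M$ has an
  infinite subset $N$ with $M\setminus N$ infinite, and then
  $\varphi([\emptyset])\subset\varphi([N])\subsetneq\varphi([M])$. So
  $\varphi$ is injective. That it preserves joins follows from
  monotonicity and the identity $T_{M\cup N}=T_M+Q_{N\setminus M}T_N$.

  For the last claim we argue as in~\cite{js,fsz2}. Fix a family $\cC$
  of continuum many infinite subsets of $\bn$ with pairwise finite
  intersections, for instance the branches of an enumerated binary
  tree. Given a non-empty $\cA\subset\cC$, let $N$ range over the
  non-empty finite unions of members of $\cA$. The ideals $\cJ^{T_N}$
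  are directed by inclusion, so the closure $\cJ_\cA$ of their union is
  a closed ideal between $\cJ^{I_{U,\co}}$ and $\fss$. It contains
  $T_M$ for $M\in\cA$, whereas $\dist(T_M,\cJ_\cA)=1$ for
  $M\in\cC\setminus\cA$ by Theorem~\ref{thm:separation}(i). Hence the
  $2^{\fc}$ ideals $\cJ_\cA$ are distinct.
\end{proof}

\section{Closed ideals in $\cL(\ell_p,\ell_\infty)$ and
  $\cL(\ell_1,\ell_p)$}
\label{sec:dual}

We keep the notation of Section~\ref{sec:main}, index $\ell_1$ and
$\ell_\infty$ by $\cG$ as we did $\co$, and let
$J\colon\co\to\ell_\infty$ be the inclusion. Let $U_*$ be the closed
span in $U^*$ of the coordinate functionals $e_i^*$; its dual is $U$.
For $M\subset\bn$ define $S_M\colon\ell_1\to U_*$ by $S_Me_G=f_G$ if
the level of $G$ is in $M$, and $S_Me_G=0$ otherwise. Then
$S_M^*=JT_M$. When $r=p$ we have $U=\ell_p$ and $U_*=\ell_{p'}$, so
Theorem~\ref{mainthm:B} follows from the next result and the fact that
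both spaces of operators have cardinality $\fc$.

\begin{thm}
  Theorems~\ref{thm:separation} and~\ref{thm:structure} remain true in
  $\cL(U,\ell_\infty)$ with $JT_M$ and $I_{U,\ell_\infty}$ in place of
  $T_M$ and $I_{U,\co}$. They also remain true in $\cL(\ell_1,U_*)$
  with $S_M$ and $I_{\ell_1,U_*}$ in place of these operators.
\end{thm}

\begin{proof}
  The proofs of Theorem~\ref{thm:separation}(ii) and
  Theorem~\ref{thm:structure} carry over using the coordinate
  projections of $\ell_\infty$ and $\ell_1$, once we have the analogues
  of Theorem~\ref{thm:separation}(i) and Lemma~\ref{lem:location}.

  The proof of Theorem~\ref{thm:separation}(i) used nothing about the
  $A_i$ except their boundedness. So it shows that if $M\setminus N$ is
  infinite, then
  \[
  \Big\lVert JT_M-\sum_iA_iT_NB_i\Big\rVert\geq1
  \]
  for all finite families $A_i\in\cL(\co,\ell_\infty)$ and
  $B_i\in\cL(U)$. This gives $\dist(JT_M,\cJ^{JT_N})=1$ and, on taking
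  adjoints, $\dist(S_M,\cJ^{S_N})=1$.

  Next let $A$, $B$ and $G(i)$ be as in the proof of
  Lemma~\ref{lem:location}. The formula for $A$ also defines an
  operator on $\ell_\infty$, and $I_{U,\ell_\infty}=AJT_MB$. Since the
  $G(i)$ are disjoint, $B^*$ maps $U_*$ into itself and
  $B^*S_Me_{G(i)}=e_i^*$. Hence $I_{\ell_1,U_*}$ factors through $S_M$.

  Finally, $JT_M\in\fss$ because $T_M\in\fss$. As for $S_M$, it follows
  from~\eqref{eq:flat} that
  \[
  \norm{S_Ma}\leq\sup_{\norm{x}\leq1}\sum_{G\in\cG}
  \abs{a_G}\,\abs{\ip{x}{f_G}}
  \leq 2t_n\norm{a}_\infty+2t_n^{-1/q}\norm{a}_1
  \qquad(a\in\ell_1)\ .
  \]
  By Milman's lemma, every subspace of $\ell_1$ of dimension $t_n^2$
  contains a vector $a$ with $\norm{a}_1=1$ and
  $\norm{a}_\infty\leq t_n^{-2}$. Then $\norm{S_Ma}\leq4t_n^{-1/q}$,
  and so $S_M\in\fss$.
\end{proof}

\section{Further remarks}
\label{sec:remarks}

For $r=2$, Theorems~\ref{thm:separation} and~\ref{thm:structure}
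contain Theorems~1 and~2 of~\cite{fsz1}, including the case $p=1$, but
with different generators. Although we do not need it, the argument of
Proposition~\ref{prop:average} also separates the generators used
there.

Let $r=2$, so that $q=\max\{2,p\}$, and put $s_n=(2n^2u_n)^{q/2}$.
In~\cite{fsz1} one has integers $u_1<v_1<u_2<v_2<\dots$ with
$v_n\geq9n^3s_n$, and unit vectors $g^{(n)}_1,\dots,g^{(n)}_{v_n}$ in
the block $\ell_2^{u_n}$ such that
\begin{equation}
  \label{eq:bessel}
  \sum_{i\in D}\abs{\ip{x}{g^{(n)}_i}}^2\leq2\norm{x}^2
  \qquad\big(x\in\ell_2^{u_n},\ \abs{D}\leq\max\{s_{n-1}+1,19n^2\}\big)\ .
\end{equation}
The operator, which we call $R_N$, has coordinates $\ip{x}{g^{(n)}_i}$
for $n\in N$, and $0$ for $n\notin N$. We claim that for $m\geq2$,
$m\notin N$, and $B\colon\ell_2^{u_m}\to U$ with $\norm{B}\leq1$,
\begin{equation}
  \label{eq:original}
  \frac1{v_m}\sum_{i=1}^{v_m}\norm{R_NBg^{(m)}_i}\leq\frac2m\ .
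\end{equation}
The first count is essentially the one in~\cite[Lemma~3]{fsz1}. If $F$
consists of at most $s_m+1$ of the vectors $g^{(n)}_i$ with $n>m$,
then~\eqref{eq:bessel} gives
$\sum_{g\in F}\abs{\ip{x}{g}}^q\leq2^{q/2}\norm{x}^q$ for $x\in U$. So
by H\"older's inequality,
\[
\sum_{g\in F}\norm{B^*g}^q\leq
u_m^{q/2-1}\sum_{j=1}^{u_m}\sum_{g\in F}\abs{\ip{Be_j}{g}}^q
\leq(2u_m)^{q/2}=s_mm^{-q}\ .
\]
Hence at most $s_m$ of the vectors $g=g^{(n)}_i$ with $n>m$ satisfy
$\norm{B^*g}>1/m$. Let $\cE$ consist of these and of all the
$g^{(n)}_i$ with $n<m$, so that $\abs{\cE}\leq s_m+mu_m\leq2s_m$.
By~\eqref{eq:bessel}, each $g\in\cE$ satisfies
$\abs{\ip{Bg^{(m)}_i}{g}}>1/m$ for fewer than $2m^2$ values of $i$. The
left-hand side of~\eqref{eq:original} is therefore at most
$1/m+4m^2s_m/v_m\leq2/m$. The proof of Theorem~\ref{thm:separation} now
applies to the operators $R_N$, and yields~\cite[Theorem~1]{fsz1} in
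its original form.

We end with a limitation of the method. The restriction $r>1$ cannot be
dropped from Lemma~\ref{lem:few}(i): for $r=1$ we have $f_G=\one_G$,
and a point of $\Omega_n$ lies on $k_n^{\,n-1}$ graphs. Our argument
therefore says nothing about the problem, raised in~\cite{fsz1}, of
whether $\cL(\ell_1,\co)$ has continuum many closed ideals.

\begin{thebibliography}{99}

\bibitem{agr}
Z.~Allen-Zhu, R.~Gelashvili and I.~Razenshteyn,
\emph{Restricted isometry property for general $p$-norms},
31st International Symposium on Computational Geometry, LIPIcs
\textbf{34} (2015), 451--460.

\bibitem{devore}
R.~A.~DeVore,
\emph{Deterministic constructions of compressed sensing matrices},
J. Complexity \textbf{23} (2007), 918--925.

\bibitem{fsz1}
D.~Freeman, Th.~Schlumprecht and A.~Zs\'ak,
\emph{Closed ideals of operators between the classical sequence
spaces}, Bull. Lond. Math. Soc. \textbf{49} (2017), 859--876;
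arXiv:1612.01153.

\bibitem{fsz2}
D.~Freeman, Th.~Schlumprecht and A.~Zs\'ak,
\emph{The cardinality of the sublattice of closed ideals of operators
between certain classical sequence spaces}, arXiv:2006.02421.

\bibitem{fsz3}
D.~Freeman, Th.~Schlumprecht and A.~Zs\'ak,
\emph{Banach spaces for which the space of operators has $2^{\fc}$
closed ideals}, Forum Math. Sigma \textbf{9} (2021), e27;
arXiv:2006.15415.

\bibitem{js}
W.~B.~Johnson and G.~Schechtman,
\emph{The number of closed ideals in $L(L_p)$},
Acta Math. \textbf{227} (2021), 103--113.

\bibitem{ks}
W.~H.~Kautz and R.~C.~Singleton,
\emph{Nonrandom binary superimposed codes},
IEEE Trans. Inform. Theory \textbf{10} (1964), 363--377.

\bibitem{milman}
V.~D.~Milman,
\emph{Operators of class $C_0$ and $C_0^*$} (Russian),
Teor. Funktsi\u{\i} Funktsional. Anal. i Prilozhen. \textbf{10} (1970),
15--26.

\bibitem{pietsch}
A.~Pietsch, \emph{Operator ideals},
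VEB Deutscher Verlag der Wissenschaften, Berlin, 1978.

\bibitem{sz}
Th.~Schlumprecht and A.~Zs\'ak,
\emph{The algebra of bounded linear operators on $\ell_p\oplus\ell_q$
has infinitely many closed ideals},
J. Reine Angew. Math. \textbf{735} (2018), 225--247.

\bibitem{sw}
G.~Sirotkin and B.~Wallis,
\emph{Sequence-singular operators},
J. Math. Anal. Appl. \textbf{443} (2016), 1208--1219.

\bibitem{wallis}
B.~Wallis,
\emph{Closed ideals in $\cL(X)$ and $\cL(X^*)$ when $X$ contains
certain copies of $\ell_p$ and $c_0$}, arXiv:1507.03241.

\end{thebibliography}

\end{document}
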